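\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{url}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\title[Essential dimension of finite commutative group schemes]{The essential dimension of finite commutative group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\nc}{\newcommand}
\nc{\Z}{\mathbb{Z}}
\nc{\G}{\mathbb{G}}
\nc{\mc}{\mathcal}
\nc{\ov}{\overline}
\nc{\te}{\otimes}
\nc{\la}{\langle}
\nc{\ra}{\rangle}
\nc{\ed}{\operatorname{ed}}
\nc{\lie}{\operatorname{Lie}}
\nc{\spec}{\operatorname{Spec}}
\nc{\h}{\operatorname{H}}
\nc{\BT}{\mathrm{BT}_1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{claim*}{Claim}

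\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  We prove that the $p$-torsion of any abelian variety of dimension
  $g>0$ over an algebraically closed field of characteristic $p$ has
  essential dimension $g+1$. More generally, we compute the essential
  dimension of all truncated Barsotti--Tate groups of level one, and we
  bound that of any finite commutative group scheme of $p$-power order
  in terms of its Lie algebra and Verschiebung. We prove Tossici's
  conjecture for group schemes killed by $p$, and show that it fails,
  by an unbounded amount, for infinitesimal group schemes in
  characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and
let $G$ be a finite commutative group scheme over $k$ of order
$p^h$. Tossici and Vistoli \cite[Theorems 1.2 and 1.4]{TV} showed that
the essential dimension of $G$ satisfies
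\begin{equation} \label{eq:tv}
  \dim_k(\lie(G)) \leq \ed_k(G) \leq h .
\end{equation}
For the $p$-torsion $A[p]$ of an abelian variety of dimension $g$,
this allows any value between $g$ and $2g$. Fakhruddin \cite{Fak}
showed that the value is $2$ for a supersingular elliptic curve. His
proof rests on L\"uroth's theorem, so it only distinguishes essential
dimension one from essential dimension greater than one. We determine
the value for all abelian varieties.

Write $F$ and $V$ for Frobenius and Verschiebung. For a unipotent
commutative group scheme $U$, let $FU \subset U$ be the image of
Frobenius and let $n_V(U)$ be the least $n \geq 0$ such that $V^n$
vanishes on $U$.

\begin{thm} \label{thm:main}
  Let $G$ be a finite commutative group scheme of $p$-power order over
  $k$, let $U$ be its unipotent part and let $d = \dim_k(\lie(G))$.
  \begin{enumerate}
  \item We have $\ed_k(G) \leq d + n_V(FU)$. In particular, if $G$ is
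    killed by $p$ then $\ed_k(G)$ is $d$ or $d+1$.
  \item If $G$ is a truncated Barsotti--Tate group of level one and
    $U \neq 0$, then $\ed_k(G) = d+1$. In particular,
    \[
      \ed_k(A[p]) = \dim(A) + 1
    \]
    for every non-zero abelian variety $A$ over $k$.
  \end{enumerate}
\end{thm}

Thus $\ed_k(A[p])$ does not depend on the $p$-rank, the $a$-number or
the Ekedahl--Oort type of $A$. For $G = \Z/p^n\Z$, part (1) is Ledet's
bound $\ed_k(G) \leq n$ \cite{Led}. For the lower bound in the
ordinary case when $p=2$, see also Babic and Chernousov
\cite[Theorem 3.1]{BC}.

Ledet conjectured that his bound is an equality. Tossici
\cite[Conjecture 1.4]{Tos} extended this to the conjecture that
\begin{equation} \label{eq:conj}
  \ed_k(G) \geq n_V(G)
\end{equation}
for all finite commutative unipotent group schemes $G$. He showed that
it splits into an \'etale case, which is Ledet's conjecture, and an
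infinitesimal case, and he proved it for group schemes of height one.
Fakhruddin \cite{Fak} proved it when $n_V(G) \leq 2$. Our second
theorem disproves the infinitesimal case.

\begin{thm} \label{thm:toss} \mbox{}
  \begin{enumerate}
  \item The inequality \eqref{eq:conj} holds for every finite
    commutative unipotent group scheme killed by $p$, over any field
    of characteristic $p$.
  \item Let $p=2$, let $E$ be a supersingular elliptic curve over $k$
    and let $E[F^n]$ be the kernel of the $n$-th iterate of Frobenius,
    so that $n_V(E[F^n]) = n$. Then $\ed_k(E[F^3]) = 2$, and
    \[
      \ed_k(E[F^n]) \leq \lceil 2n/3 \rceil \quad \text{for all } n>0 .
    \]
  \end{enumerate}
\end{thm}

The group scheme $E[F^3]$ is killed by $4$, so the hypothesis in (1)
cannot be weakened to being killed by $p^2$. We do not decide
\eqref{eq:conj} for odd $p$, nor do we prove anything about Ledet's
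conjecture, for which see \cite{Shu}.

\smallskip

The upper bound in Theorem \ref{thm:main} comes from a cyclic vector
lemma for Dieudonn\'e modules (Proposition \ref{prop:cyclic}). For the
lower bound, suppose that $G$ acts generically freely on a function
field $L$ of transcendence degree $d$. As in \cite[\S 2]{TV}, the
invariants of the Frobenius kernel are then exactly the $p$-th powers.
We combine this with an identity for the integrals of $G$ (Proposition
\ref{prop:power}) to show that $L$ cannot carry a valuation of the kind
it would inherit from a linear representation. The counterexample is
obtained by finding a rational point on a conic bundle, after reducing
to fields with a $2$-basis consisting of one element.

\subsection{}

See \cite{Mer} for the basic notions concerning essential dimension
and \cite{DG} for group schemes. Cohomology is fppf cohomology, and all
group schemes below are commutative. Since $k$ is perfect, the kernels
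$G[F]$, $G[V]$ and the images $FG$, $VG$ can all be regarded as
subgroup schemes of $G$. We say that $G$ is a $\BT$, or a truncated
Barsotti--Tate group of level one, if it is killed by $p$ and
$FG = G[V]$. The $p$-torsion of an abelian variety is a $\BT$.

We use the following two facts \cite[Lemmas 2.1 and 3.4]{TV}. Let $H$
be a subgroup scheme of a finite group scheme $G$. Then
$\ed_k(H) \leq \ed_k(G)$, and if $H$ is unipotent then
\begin{equation} \label{eq:ext}
  \ed_k(G) \leq \ed_k(H) + \ed_k(G/H) .
\end{equation}
We also use that finite subgroup schemes of $\G_a$ and of $\G_m^r$ have
essential dimension at most $1$ and $r$ respectively.

\section{Preliminary results}

\subsection{A cyclic vector lemma}

Let $W = W(k)$, with Frobenius automorphism $\sigma$. By a
\emph{Dieudonn\'e module} we mean a $W$-module $D$ of finite length
with a $\sigma$-linear map $F$ and a nilpotent $\sigma^{-1}$-linear map
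$V$ such that $FV = VF = p$. These form a category anti-equivalent to
that of finite unipotent group schemes over $k$ \cite[V, \S 1,
4.3]{DG}. If $D$ corresponds to $U$, then:
\begin{itemize}
\item $D/FD$ is the cotangent space of $U$ at the origin, and
  $\ker(V) \subset D$ is the group of homomorphisms $U \to \G_a$;
\item $n_V(FU)$ is the least $n$ such that $V^nFD = 0$;
\item $U$ is a $\BT$ iff $\ker(V) = FD$. By counting dimensions, this
  is equivalent to $\ker(F) = VD$.
\end{itemize}

Call a sequence of generators of a Dieudonn\'e module
\emph{triangular} if $V$ maps each member of the sequence into the
Dieudonn\'e submodule generated by the preceding members. A module
generated by one element killed by $V$ corresponds to a subgroup scheme
of $\G_a$. Hence a triangular sequence of $s$ generators gives a
filtration of $U$ with $s$ successive quotients, each of which embeds
in $\G_a$.

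\begin{prop} \label{prop:cyclic}
  Let $D$ be a Dieudonn\'e module with $\dim_k(D/FD) = d$ and
  $V^nFD = 0$. There is an algebraically closed field $k' \supset k$
  such that $D' = W(k') \te_W D$ has a triangular sequence of at most
  $d+n$ generators.
\end{prop}

\begin{proof}
  A bar will denote the image modulo $p$. Choose
  $f_1,\dots,f_m \in FD$ whose images form a basis of $F\ov{D}$. Let
  $k_1 = k(t_1,\dots,t_m)$ be a rational function field, let $k'$ be
  its algebraic closure and let $W' = W(k')$. Let $C \subset W'$ be the
  localisation at $(p)$ of the $W$-algebra generated by the
  Teichm\"uller lifts $[t_i]$. This is a dvr with uniformizer $p$ and
  residue field $k_1$. It is stable under $\sigma$, and $W'$ is
  faithfully flat over it. Put $D_C = C \te_W D \subset D'$, so that
  $FD_C \subset D_C$. Call a $W'$-submodule of $D'$ \emph{rational} if
  it is spanned by elements of $D_C$.

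  \begin{claim*}
    If $S \subset D'$ is rational, then so is $V^{-1}(S)$.
  \end{claim*}
  \begin{proof}[Proof of claim]
    Let $D^\sigma = W \te_{\sigma,W} D$ and let
    $V^\sharp: D \to D^\sigma$ be the $W$-linear map
    $x \mapsto 1 \te Vx$. The $\sigma$-linear bijection
    \[
      \iota: D' \to W' \te_W D^\sigma, \qquad
      a \te x \mapsto \sigma(a) \te (1 \te x),
    \]
    satisfies $\iota \circ V = 1 \te V^\sharp$ and maps $D_C$ into
    $C \te_W D^\sigma$. So $\iota(S)$ is the base change of a
    $C$-submodule of $C \te_W D^\sigma$. Inverse images under linear
    maps commute with flat base change, so
    $V^{-1}(S) = (1 \te V^\sharp)^{-1}(\iota(S))$ is the base change of
    a $C$-submodule of $D_C$.
  \end{proof}

  Let $e_0 = \sum_i [t_i] \te f_i \in D_C$. Given further elements
  $e_1,\dots,e_i$ of $D_C$, let $S_i$ be the $W'$-span of the elements
  $F^je_l$ with $j \geq 0$ and $0 \leq l \leq i$; it is rational.
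  Choose a sequence $e_1,\dots,e_r$ in $D_C$, as long as possible,
  such that
  \begin{enumerate}
  \item[(a)] $Ve_i \in S_{i-1}$ for $1 \leq i \leq r$;
  \item[(b)] $e_1,\dots,e_r$ are linearly independent in $D'/FD'$.
  \end{enumerate}
  Then $r \leq d$. Put $S = S_r$. By the claim and the maximality of
  $r$,
  \begin{equation} \label{eq:closed}
    V^{-1}(S) \subset S + FD' .
  \end{equation}
  We will show that $S = D'$. This suffices, since $V^ne_0 = 0$ and so
  \[
    V^{n-1}e_0,\ \dots,\ Ve_0,\ e_0,\ e_1,\ \dots,\ e_r
  \]
  is then a triangular sequence of generators. (If $n=0$ then
  $e_0 = 0$, and we omit it.)

  The subspace $\ov{S} \subset \ov{D'}$ is stable under $F$. It is also
  stable under $V$, by (a) and because $V$ kills $F\ov{D'}$, which
  contains $\ov{e}_0$. Let $Q = \ov{D'}/\ov{S}$. If $y,z \in D'$ satisfy
  $Vy - pz \in S$, then $y - Fz \in V^{-1}(S)$, so $y \in S + FD'$ by
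  \eqref{eq:closed}. Therefore on $Q$ we have $\ker(V) = FQ$, hence
  also $\ker(F) = VQ$.

  Write $\ov{e}_0 = Fy$ with $y \in \ov{D'}$. The image of $y$ in $Q$
  is killed by $F$, so $y \in \ov{S} + V\ov{D'}$ and
  $\ov{e}_0 \in F\ov{S}$. Now $\ov{S}$ is spanned by vectors in
  $k_1 \te \ov{D}$. So $F\ov{S}$ is spanned by vectors whose
  coordinates in the basis $\ov{f}_1,\dots,\ov{f}_m$ lie in $k_1^p$. The
  coordinates $t_1,\dots,t_m$ of $\ov{e}_0$ are linearly independent
  over $k_1^p$, so no proper subspace of $F\ov{D'}$ defined over $k_1^p$
  contains $\ov{e}_0$. It follows that $F\ov{S} = F\ov{D'}$, so
  $FQ = 0$. Thus $V$ is both injective and nilpotent on $Q$. Hence
  $Q=0$, and $S = D'$ by Nakayama's lemma.
\end{proof}

\subsection{Two identities for integrals}

Let $G$ be a finite group scheme and let $kG = \mc{O}(G)^*$ be its
group algebra, a commutative ring. For $H \subset G$, let $I_H$ be the
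augmentation ideal of $kH \subset kG$. Let $\theta_H \in kH$ be an
\emph{integral}, i.e., a non-zero element killed by $I_H$; it is unique
up to a scalar. We recall some standard facts, for which see
\cite[Chapters 2 and 3]{Mon}.
\begin{itemize}
\item The algebra $kG$ is free over $kH$. The annihilator of $\theta_H$
  in $kG$ is $I_H \cdot kG$, which is the kernel of $kG \to k[G/H]$.
\item Consequently, if $\zeta \in kG$ lifts an integral of $G/H$, then
  $\zeta\theta_H$ is an integral of $G$.
\item There exists $\delta \in \mc{O}(G)$ such that the pairing
  $(\xi,\eta) \mapsto \la \xi\eta, \delta\ra$ on $kG$ is perfect.
\item If $H$ is unipotent and non-zero, then $\theta_H \in I_H$.
\end{itemize}

By a \emph{$G$-algebra} we mean a commutative $k$-algebra $L$ with an
action of $G$ on $\spec(L)$. It is a $kG$-module, and
$\theta_H L \subset L^H$. If $\spec(L)$ is a $G$-torsor over a field,
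then this module is faithful. We write $m: L^{\te p} \to L$ for the
multiplication map.

\begin{lem} \label{lem:frob}
  There exists $\zeta \in kG$ such that $\zeta\theta_{G[F]}$ is an
  integral of $G$ and
  \[
    \zeta(z^p) = (\theta_{FG}\, z)^p
  \]
  for every element $z$ of every $G$-algebra.
\end{lem}

\begin{proof}
  Define $v: kG \to kG$ by
  $\la v(\zeta), f \ra^p = \la \zeta, f^p \ra$ for $f \in \mc{O}(G)$.
  Since the coaction is a ring homomorphism,
  $\zeta(z^p) = (v(\zeta)z)^p$. We have
  $\mc{O}(G)^p = \mc{O}(G/G[F])$, and the ideal of $FG$ is
  $\{f : f^p = 0\}$. So $v$ induces a semilinear isomorphism of
  augmented algebras $k[G/G[F]] \to k[FG]$. Any $\zeta$ with
  $v(\zeta) = \theta_{FG}$ therefore has the required properties.
\end{proof}

The next identity is the essential point in the lower bound. For
$G = \alpha_2$, acting through a derivation $\partial$ with
$\partial^2=0$, it reads $(\partial y)^2 = \partial(y\,\partial y)$. It
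is in the spirit of the formulas of Aljadeff and Kassel \cite{AK} for
elements of norm one, and its proof uses cyclically invariant tensors
in the same way as the construction of Steenrod's power operations.

\begin{prop} \label{prop:power}
  Suppose that $G$ is killed by $p$. There exists
  $\tau \in (kG)^{\te p}$ such that
  \[
    (\theta_{G[V]}\, y)^p = \theta_G \bigl( m(\tau \cdot y^{\te p}) \bigr)
  \]
  for every element $y$ of every $G$-algebra.
\end{prop}

\begin{proof}
  Put $R = kG$ and choose a basis $(\xi_i)$ of $R$. A tensor
  $T \in R^{\te p}$ which is invariant under cyclic permutations is the
  sum of $\sum_i \lambda_i \xi_i^{\te p}$, for some $\lambda_i \in k$,
  and a linear combination of sums over free orbits of the cyclic
  group. Put $\phi(T) = \sum_i \lambda_i^{1/p}\xi_i$. Since $p=0$ in
  $k$, we have
  \begin{equation} \label{eq:tate}
    m(T \cdot y^{\te p}) = (\phi(T)y)^p, \qquad
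    \la T, f^{\te p}\ra = \la \phi(T), f\ra^p
  \end{equation}
  for $y$ in a $G$-algebra and $f \in \mc{O}(G)$.

  Let $Z$ be the kernel of the sum map $G \times \dots \times G \to G$,
  with $p$ factors, and let $J = \theta_Z R^{\te p}$. The annihilator
  of $\theta_Z$ is the kernel of the multiplication map
  $R^{\te p} \to R$. A cyclic permutation preserves $Z$, so it
  multiplies $\theta_Z$ by a $p$-th root of unity, i.e., it fixes
  $\theta_Z$. As the multiplication map is symmetric, every element of
  $J$ is cyclically invariant. Thus $\phi(J)$ is defined, and it is a
  $k$-subspace of $R$.

  We show that $\theta_{G[V]} \in \phi(J)$. Let $f \in \mc{O}(G)$ be
  orthogonal to $\phi(J)$, and choose $\eta \in R$ such that
  $\la \xi, f \ra = \la \xi\eta, \delta \ra$ for all $\xi \in R$. By
  \eqref{eq:tate},
  \[
    \la x\,\theta_Z\, \eta^{\te p}, \delta^{\te p} \ra
    = \la x\,\theta_Z, f^{\te p} \ra = 0
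    \quad \text{for all } x \in R^{\te p} .
  \]
  Hence $\theta_Z\,\eta^{\te p} = 0$, which means that $\eta^p = 0$. The
  Verschiebung of $G$ is Cartier dual to the Frobenius of $\spec(R)$,
  so $\{\eta : \eta^p = 0\} = I_{G[V]} \cdot R$. Therefore
  $\theta_{G[V]}\,\eta = 0$ and $\la \theta_{G[V]}, f \ra = 0$. As $f$
  was arbitrary, there exists $T \in J$ with $\phi(T) = \theta_{G[V]}$.

  Since $G$ is killed by $p$, the diagonal copy of $G$ is contained in
  $Z$. So $\theta_Z$ is divisible by $\Delta(\theta_G)$, where
  $\Delta: R \to R^{\te p}$ is induced by the diagonal, and we may write
  $T = \Delta(\theta_G)\tau$. The map $m$ is equivariant for the
  diagonal action, so the proposition follows from \eqref{eq:tate}.
\end{proof}

\subsection{A contracting action}

\begin{lem} \label{lem:val}
  Let $G = \mu_p^r \times U$ with $U$ finite and unipotent. There is a
  field $M \supset k$ with an action of $G$, making $\spec(M)$ a
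  $G$-torsor over $\spec(M^G)$, and a non-archimedean absolute value on
  $M$, trivial on $k$, such that for all $x \in M$
  \[
    |\xi x| \leq |x| \quad (\xi \in kG), \qquad
    |\xi x| \leq \tfrac{1}{2}|x| \quad (\xi \in I_U) .
  \]
\end{lem}

\begin{proof}
  Take a generically free linear representation of $U$. As $U$ is
  unipotent, it has coordinates $x_1,\dots,x_N$ in which the coaction
  $\rho$ has the form
  $\rho(x_i) = x_i \te 1 + \sum_{j<i} x_j \te f_{ij}$. Let
  $M = k(t_1,\dots,t_r,x_1,\dots,x_N)$, where $U$ fixes the $t_i$ and
  $\mu_p^r$ scales the $t_i$ and fixes the $x_i$. Give $M$ the monomial
  absolute value with $|t_i| = 1$ and $|x_i| = 2^i$.

  Equip $M \te_k \mc{O}(U)$ with the maximum norm with respect to a
  $k$-basis of $\mc{O}(U)$. This norm is submultiplicative, so the
  units $u$ with $|u-1| \leq 1/2$ form a group $\Gamma$. For a non-zero
  polynomial $P$ we have $\rho(P)/P \in \Gamma$, as one sees by
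  expanding $P$ in monomials. Hence $\rho(x)/x \in \Gamma$ for all
  non-zero $x \in M$, and this gives the second inequality.

  The group algebra of $\mu_p^r$ is spanned by the projections onto the
  weight spaces. Writing $x = P/Q^p$ with $P,Q$ polynomials, we see that
  these do not increase absolute values. The first inequality follows,
  since $kG = k\mu_p^r \te (k \oplus I_U)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Write $G = G_m \times U$ with $G_m$ diagonalizable. Then $G_m$ embeds
  in $\G_m^r$ with $r = \dim_k(\lie(G_m))$, so $\ed_k(G_m) \leq r$. Let
  $n = n_V(FU)$. By Proposition \ref{prop:cyclic} there is an extension
  $k'$ of $k$ such that $U_{k'}$ has a filtration with at most $d-r+n$
  successive quotients, each embedded in $\G_a$. The filtration and the
  embeddings spread out over a finitely generated $k$-subalgebra of
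  $k'$. Specialising at a closed point, we get a filtration of $U$ with
  the same property. Now \eqref{eq:ext} gives
  $\ed_k(G) \leq r + (d-r+n) = d+n$. If $G$ is killed by $p$ then $V$
  kills $FU$, so $n \leq 1$. Together with \eqref{eq:tv}, this proves
  (1).

  For (2), let $G = \mu_p^r \times U$ be a $\BT$ with $U \neq 0$. We must
  show that $\ed_k(G) > d$. We may replace $G$ by a subgroup scheme
  with the same Lie algebra, and the identity component of a $\BT$ is a
  $\BT$. So we may assume that $U$ is either infinitesimal and non-zero,
  or equal to $\Z/p\Z$.

  Suppose that $\ed_k(G) \leq d$, and let $M$ be as in Lemma
  \ref{lem:val}. The torsor $\spec(M) \to \spec(M^G)$ descends to a
  torsor $\spec(L) \to \spec(K)$, where $K \subset M^G$ is finitely
  generated of transcendence degree at most $d$ over $k$. Thus $L$ is a
  $G$-stable subfield of $M$, and it inherits the absolute value and
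  the inequalities of Lemma \ref{lem:val}. We have
  $L^p \subset L^{G[F]}$ and $[L:L^p] \leq p^d$. On the other hand,
  $[L:L^{G[F]}]$ is the order of $G[F]$, which is $p^d$. Hence
  \begin{equation} \label{eq:inv}
    L^{G[F]} = L^p .
  \end{equation}

  Assume first that $U$ is infinitesimal. Since $G$ is a $\BT$, we may
  take
  \[
    \theta := \theta_{FG} = \theta_{G[V]} .
  \]
  Let $\zeta$ be as in Lemma \ref{lem:frob}, put
  $\theta_G = \zeta\theta_{G[F]}$, and let $\tau$ be as in Proposition
  \ref{prop:power}. For $y \in L$, put
  $x = m(\tau \cdot y^{\te p}) \in L$. This is a sum of $p$-fold
  products of elements $\xi y$ with $\xi \in kG$, so $|x| \leq |y|^p$.
  By \eqref{eq:inv} there exists $z \in L$ with
  $\theta_{G[F]}\,x = z^p$. Since $U[F] \neq 0$, the element
  $\theta_{G[F]}$ is divisible by $\theta_{U[F]} \in I_U$, and therefore
  $|z|^p \leq \frac{1}{2}|y|^p$. Moreover,
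  \[
    (\theta y)^p = \theta_G\, x = \zeta(z^p) = (\theta z)^p .
  \]
  So for every $y \in L$ there exists $z \in L$ with
  \[
    \theta y = \theta z \quad \text{and} \quad |z| \leq 2^{-1/p}|y| .
  \]
  Iterating this, we get $|\theta y| \leq 2^{-j/p}|y|$ for all $j$.
  Hence $\theta$ kills $L$, which is impossible since $L$ is a faithful
  $kG$-module.

  Now assume that $U = \Z/p\Z$, so $G[F] = \mu_p^r$. Let
  $\theta = \sum_{g \in U} g$, and let $c$ be the supremum of
  $|\theta y|/|y|$ over all non-zero $y \in L$. Then $0 < c \leq 1/2$.
  As $\spec(L^U)$ is a $\mu_p^r$-torsor over $\spec(K)$, for each
  character $\chi$ of $\mu_p^r$ there is a non-zero $s_\chi \in L^U$ of
  weight $\chi$. By \eqref{eq:inv}, the weight decomposition of any
  $y \in L$ has the form $y = \sum_\chi s_\chi z_\chi^p$ with
  $z_\chi \in L$, and we have $|s_\chi z_\chi^p| \leq |y|$. Then
  $\theta y = \sum_\chi s_\chi (\theta z_\chi)^p$, so
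  $|\theta y| \leq c^p|y|$. This gives $c \leq c^p$, which is again a
  contradiction.

  Finally, if $A$ is an abelian variety of dimension $g>0$, then $A[p]$
  is a $\BT$ of order $p^{2g}$ with a $g$-dimensional Lie algebra. Its
  diagonalizable part has order at most $p^g$, so its unipotent part is
  non-zero.
\end{proof}

\section{Applications of the main theorem}

\subsection{Group schemes killed by $p$}

\begin{proof}[Proof of Theorem \ref{thm:toss} (1)]
  Extending the base field does not increase the essential dimension
  and does not change $n_V$, so we may work over $k$. Let $G \neq 0$ be
  unipotent and killed by $p$, and let $d = \dim_k(\lie(G))$. As
  $\ed_k(G) \geq \max(d,1)$, we may assume that $n_V(G) > \max(d,1)$.
  The Verschiebung vanishes on the \'etale part of $G$, so we may then
  replace $G$ by its identity component.

  Let $D$ be the Dieudonn\'e module of $G$. Since $VF=0$, the map $V$
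  induces a surjection $D/FD \to VD$. Thus
  \[
    d \leq n_V(G) - 1 \leq \dim_k(VD) \leq d .
  \]
  Hence $n_V(G) = d+1$ and $\ker(V) = FD$. So $G$ is a $\BT$, and
  $\ed_k(G) = d+1 = n_V(G)$ by Theorem \ref{thm:main}.
\end{proof}

\subsection{Almost special group schemes}

A finite group scheme $G$ is \emph{almost special} \cite[Definition
4.2]{TV} if $\ed_k(G) = \dim_k(\lie(G))$.

\begin{cor} \label{cor:special}
  If a non-zero finite commutative unipotent group scheme $G$ over $k$
  is almost special, then there is a homomorphism $G \to \G_a$ which is
  non-zero on $\lie(G)$.
\end{cor}

\begin{proof}
  If there is no such homomorphism, the Dieudonn\'e module $D$ of $G$
  satisfies $\ker(V) \subset FD$. If $Vy = pz$ then
  $y - Fz \in \ker(V)$, so $y \in FD$. It follows that $D/pD$ is the
  module of a $\BT$. This $\BT$ is $G[p]$, which is non-zero and has the
  same Lie algebra as $G$. So
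  $\ed_k(G) \geq \ed_k(G[p]) = \dim_k(\lie(G)) + 1$.
\end{proof}

\begin{ex}
  For $m>0$ and $0<r<n$, let $G_{r,m,n}$ be the kernel of $F^m + V^r$ on
  the group $W_n$ of Witt vectors of length $n$. Its Lie algebra has
  dimension $r$. These group schemes were proposed in \cite[Example
  4.8]{TV} as test cases for being almost special, and it follows from
  \cite{Fak} that they are not almost special when $r=1$. The
  Dieudonn\'e module of $G_{r,m,n}[p]$ has one generator $e$ and the
  relations $pe = 0$, $F^me = -V^re$, so this group scheme is a $\BT$.
  Hence $\ed_k(G_{r,m,n}) \geq r+1$, and none of them is almost
  special. Equality holds if $n = r+1$.
\end{ex}

\begin{ex}
  Let $A$ be the $g$-th power of a supersingular elliptic curve. On
  $A[p^m]$ the images of $F$ and $V$ coincide and $V^{2m} = 0$, so
  Theorem \ref{thm:main} gives
  \[
    g+1 \leq \ed_k(A[p^m]) \leq g + 2m - 1 .
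  \]
  The upper bound from \eqref{eq:tv} is $2gm$. For an ordinary abelian
  variety of dimension $g$ we get $g+1 \leq \ed_k(A[p^m]) \leq g+m$.
\end{ex}

\section{A counterexample in characteristic two}

In this section $p=2$. We regard $F$ and $V$ as the endomorphisms of
$W_n$ which square, respectively shift, the components, and we let
$G_n$ be the kernel of the isogeny $F-V$. The formal group of a
supersingular elliptic curve $E$ over $k$ has a Dieudonn\'e module with
one generator $e$ and the relation $Fe = Ve$, so $G_n \cong E[F^n]$.
For any field $K \supset k$,
\[
  \h^1(K,G_n) = W_n(K)/(F-V)W_n(K) .
\]
We call two Witt vectors \emph{equivalent} if they have the same class
in this group. Theorem \ref{thm:toss} (2) will follow from the next
result.

\begin{prop} \label{prop:two}
  Let $K$ be a field of characteristic $2$. Every element of $W_3(K)$
  whose first component is not a square is equivalent to one of the
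  form $(x,y,0)$.
\end{prop}

\subsection{Fields with a $2$-basis of one element}

Suppose that $K = K^2 \oplus aK^2$ for some non-square $a \in K$; in
particular $K$ is infinite. Define the Cartier operator $c: K \to K$ by
$c(f_0^2 + af_1^2) = f_1$. It is additive, its kernel is $K^2$, and
$c(fg^2) = c(f)g$. Let
\[
  P = \{ u + au^2 + v^2 : u,v \in K \} .
\]
This is an additive subgroup of $K$, and $f \equiv c(f) \bmod P$ for
all $f \in K$. In particular,
\begin{equation} \label{eq:red}
  \pi z^{2j} \equiv c(\pi) z^j \bmod P \qquad (\pi, z \in K) .
\end{equation}
Reductions of this kind are familiar from the theory of wound
unipotent groups; see for example \cite{Ros}.

\begin{lem} \label{lem:quintic}
  For any $\pi_0,\pi_1,\pi_3 \in K$ there exists $z \in K$ such that
  \[
    z^5 + \pi_3z^3 + \pi_1z + \pi_0 \in P .
  \]
\end{lem}

\begin{proof}
  Consider polynomials $\pi_5z^5 + \pi_3z^3 + \pi_1z + \pi_0$.
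  Substituting a polynomial for $z$ and then applying \eqref{eq:red} to
  the terms does not enlarge the set of values modulo $P$. It therefore
  suffices to reach, by such steps, a polynomial $\pi_1z + \pi_0$ with
  $\pi_1 \neq 0$.

  Starting with $\pi_5=1$, the substitution $z \mapsto z + y^2$ gives a
  polynomial of the same form with linear coefficient
  $y^8 + \pi_3y^4 + c(\pi_3)y + \pi_1$. So we may assume that
  $\pi_1 \neq 0$. From now on we use two kinds of substitutions:
  \begin{enumerate}
  \item[(i)] $z \mapsto \lambda z$, which replaces $\pi_j$ by
    $\lambda^j\pi_j$;
  \item[(ii)] $z \mapsto z^2$, which replaces $\pi_j$ by $c(\pi_j)$ for
    $j=1,3,5$.
  \end{enumerate}
  Neither of them makes a zero coefficient non-zero. So it is enough to
  show, for $j \in \{3,5\}$ with $\pi_j \neq 0$, that we can make
  $\pi_j$ zero while keeping $\pi_1 \neq 0$.

  Using (i) we can make $\pi_1$ equal to $1/a$ or to $1/(a+1)$; both are
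  fixed by $c$. The two resulting values of $\pi_j/\pi_1$ differ by the
  factor $(1+1/a)^{j-1}$, which is not an eighth power. So for one of
  the two choices we have $\pi_j/\pi_1 = \rho^{2^i}$ with $i \leq 2$
  and $\rho \notin K^2$. After $i$ applications of (ii), $\pi_1$ is
  unchanged and $\pi_j = \rho\pi_1$. Now apply (i) with
  $\lambda = \pi_j$, followed by (ii). The coefficient of $z^j$ becomes
  $c(\pi_j^{j+1}) = 0$, and that of $z$ becomes
  $c(\rho\pi_1^2) = c(\rho)\pi_1 \neq 0$.
\end{proof}

\begin{lem} \label{lem:rankone}
  If $K = K^2 \oplus aK^2$, then every $w = (a,a_1,a_2) \in W_3(K)$ is
  equivalent to a vector of the form $(x,y,0)$.
\end{lem}

\begin{proof}
  In characteristic $2$, the sum of $(x_0,x_1,x_2)$ and $(y_0,y_1,y_2)$
  has components $x_0+y_0$, $\ x_1+y_1+x_0y_0$ and
  \[
    x_2 + y_2 + x_1y_1 + x_0y_0(x_1+y_1) + x_0^3y_0 + x_0y_0^3 .
  \]
  For $s \in K$ we have $(F-V)(s,0,0) = (s^2,0,0) + (0,s,s^2)$. Adding
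  this to $w$ gives $(a+s^2, b_1, b_2)$, where
  \begin{align*}
    b_1 &= a_1 + s + as^2, \\
    b_2 &= a_2 + a_1s + (1 + aa_1 + a^3)s^2 + as^3 + as^6 .
  \end{align*}
  Adding further $(F-V)(0,u,v) = (0,u^2,v^2+u)$, we obtain a vector
  with last component $b_2 + u + b_1u^2 + v^2$. So we need to find
  $s,u,v \in K$ with
  \begin{equation} \label{eq:conic}
    u + b_1u^2 + v^2 = b_2 .
  \end{equation}

  Write $b_1 = \beta^2 + a\gamma^2$. If $\gamma = 0$, then $u = b_2$,
  $v = \beta b_2$ solves \eqref{eq:conic}. If $\gamma \neq 0$ and
  $\gamma^2b_2 = u_1 + au_1^2 + v_1^2$, then $u = u_1/\gamma^2$,
  $v = v_1/\gamma + \beta u$ solves it. It therefore suffices to choose
  $s$ so that $\gamma^2b_2 \in P$.

  Take $s = z^2$. Then $\gamma = c(b_1) = c(a_1) + z^2$, so
  \[
    \gamma^2b_2 = \bigl(c(a_1)^2 + z^4\bigr)
    \bigl(a_2 + a_1z^2 + (1+aa_1+a^3)z^4 + az^6 + az^{12}\bigr) .
  \]
  The exponents of $z$ occurring in this product are among
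  $0$, $2$, $4$, $6$, $8$, $10$, $12$, $16$, and the coefficient of
  $z^{10}$ is $a$. Since $c(a) = 1$, repeated use of \eqref{eq:red}
  shows that
  \[
    \gamma^2b_2 \equiv z^5 + \pi_3z^3 + \pi_1z + \pi_0 \bmod P
  \]
  for some $\pi_i \in K$ independent of $z$. We conclude by Lemma
  \ref{lem:quintic}.
\end{proof}

\begin{rem}
  The equation \eqref{eq:conic} defines a conic bundle over the
  $s$-line. The fibres are conics because $G_2 = E[2]$ acts on
  $E/\{\pm 1\} \cong \mathbb{P}^1$; see \cite{GT} for the infinitesimal
  unipotent subgroup schemes of $PGL_2$ in characteristic two. This is
  where the argument uses $p=2$.
\end{rem}

\subsection{Arbitrary fields}

\begin{proof}[Proof of Proposition \ref{prop:two}]
  Any $w = (w_0,w_1,w_2)$ is equal to $(w_0,0,0) + V(w_1,w_2,0)$, so it
  is equivalent to
  \[
    T(w) = (w_0,0,0) + (w_1^2,w_2^2,0) .
  \]
  Suppose that $w_0 \notin K^2$, and let $\omega_i$ be the first
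  component of $T^i(w)$. Then $\omega_i - w_0$ is a square, so
  $\omega_i \notin K^2$.

  We claim that the components of $T^i(w)$ lie in $K^{2^i}(\omega_i)$.
  This is clear for $i=0$. Assume it for $i$, and let $q = 2^{i+1}$. The
  formula for $T$ shows that the components of $T^{i+1}(w)$ lie in
  $K_1 = K^q(\omega_i)$, and that
  $\omega_{i+1} - \omega_i \in K^q(\omega_i^2)$. Put
  $K_2 = K^q(\omega_{i+1})$. Then
  $K_1 = K_2(\omega_i) = K_2(\omega_i^2)$. As $\omega_i$ is purely
  inseparable over $K_2$, this forces $K_1 = K_2$, and the claim
  follows.

  Let $K_*$ be an ultrapower of $K$ for a non-principal ultrafilter on
  the natural numbers. The sequence $(T^i(w))_i$ defines a vector
  $w_* \in W_3(K_*)$ which is equivalent to $w$ over $K_*$. Its first
  component $a$ is not a square in $K_*$. Every element of
  $K^q(\omega_i)$ has the form $\sum_{j<q} f_j^q\omega_i^j$, so the
  claim shows that all components of $w_*$ lie in the field
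  \[
    K_\infty = \bigcap_{q = 2,4,8,\dots} K_*^q(a) .
  \]
  If $f \in K_\infty$, then $f = f_0^2 + af_1^2$ for unique
  $f_0,f_1 \in K_*$. Since $f \in K_*^{2q}[a]$, uniqueness shows that
  $f_0,f_1 \in K_*^q[a]$ for each $q$. Hence
  $K_\infty = K_\infty^2 \oplus aK_\infty^2$, and Lemma
  \ref{lem:rankone} applies to $w_*$ over $K_\infty$.

  It follows that there exists $u \in W_3(K_*)$ such that the last
  component of $w + (F-V)u$ is zero. This is a polynomial equation in
  the components of $u$ with coefficients in $K$. Since it has a
  solution in an ultrapower of $K$, it has a solution in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toss} (2)]
  Let $K \supset k$ be a field and let $w \in W_3(K)$. If $w_0 = s^2$ is
  a square, then $w - (F-V)(s,0,0)$ has first component zero. Otherwise
  Proposition \ref{prop:two} applies. In both cases $w$ is equivalent
  to a vector with at most two non-zero components, so
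  $\ed_k(G_3) \leq 2$. Equality holds because $G_3$ contains
  $G_2 \cong E[2]$, which has essential dimension $2$.

  For $n>3$ there is an exact sequence
  \[
    0 \to G_3 \to G_n \to G_{n-3} \to 0 ,
  \]
  so $\ed_k(G_n) \leq \ed_k(G_{n-3}) + 2$ by \eqref{eq:ext}. Since
  $\ed_k(G_1) = 1$ and $\ed_k(G_2) = \ed_k(G_3) = 2$, induction gives
  $\ed_k(G_n) \leq \lceil 2n/3 \rceil$.
\end{proof}

Tossici deduced from \eqref{eq:conj} that a non-zero abelian variety
in characteristic $p$ has infinite essential dimension \cite{Tos}. His
argument only needs $\ed_k(G)$ to tend to infinity with $n_V(G)$, which
Theorem \ref{thm:toss} does not rule out. Our methods do not answer
even the following question.

\begin{ques}
  Is there a finite unipotent group scheme $G$ over $k$ with
  $\dim_k(\lie(G)) \leq 1$ and $\ed_k(G) \geq 3$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AK} E.~Aljadeff and C.~Kassel, \emph{Explicit norm one
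    elements for ring actions of finite abelian groups}, Israel
  J. Math. \textbf{129} (2002), 99--108.

\bibitem{BC} A.~Babic and V.~Chernousov, \emph{Lower bounds for
    essential dimensions in characteristic 2 via orthogonal
    representations}, Pacific J. Math. \textbf{279} (2015), 37--63.

\bibitem{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques.
    Tome I}, Masson, Paris; North-Holland, Amsterdam, 1970.

\bibitem{Fak} N.~Fakhruddin, \emph{Finite group schemes of essential
    dimension one}, Doc. Math. \textbf{25} (2020), 55--64.

\bibitem{GT} B.~Gouthier and D.~Tossici, \emph{Unexpected subgroup
    schemes of $PGL_{2,k}$ in characteristic 2}, arXiv:2403.09469.

\bibitem{Led} A.~Ledet, \emph{On the essential dimension of
    $p$-groups}, in: Galois theory and modular forms, Dev. Math. 11,
  Kluwer, 2004, 159--172.

\bibitem{Mer} A.~Merkurjev, \emph{Essential dimension: a survey},
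  Transform. Groups \textbf{18} (2013), 415--481.

\bibitem{Mon} S.~Montgomery, \emph{Hopf algebras and their actions on
    rings}, CBMS Regional Conference Series in Mathematics 82,
  Amer. Math. Soc., 1993.

\bibitem{Ros} Z.~Rosengarten, \emph{Permawound unipotent groups},
  arXiv:2303.15605.

\bibitem{Shu} A.~Shukla, \emph{The finite-degree profile of essential
    dimension II: cyclic $p$-groups in characteristic $p$},
  arXiv:2610.09298.

\bibitem{Tos} D.~Tossici, \emph{Essential dimension of infinitesimal
    commutative unipotent group schemes}, Boll. Unione Mat. Ital.
  \textbf{12} (2019), 575--581; arXiv:1709.00677.

\bibitem{TV} D.~Tossici and A.~Vistoli, \emph{On the essential
    dimension of infinitesimal group schemes}, Amer. J. Math.
  \textbf{135} (2013), 103--114.

\end{thebibliography}

\end{document}
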